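\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Cc}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\A}{\mathscr A}
\newcommand{\Hs}{\mathscr H}
\newcommand{\dd}{\mathsf d}
\newcommand{\g}{\mathfrak g}
\newcommand{\ph}{\varphi}
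\newcommand{\ih}{\frac{i}{\hbar}}

\begin{document}

\title[An exact effective master equation]{An exact effective master equation for gauge theories on globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Angelo and Rejzner derived a master equation, with an anomaly term, for the Lorentzian effective average action of a gauge theory. They assumed the Quantum Master Equation everywhere, including the region where the interaction is switched on. We assume it only where the coupling is constant, and we show that this weaker condition is necessary. We remove the anomaly by an explicit local counterterm, and we construct Hadamard functionals in which the boundary term due to the switching vanishes. The result is an exact Zinn-Justin equation, valid at all scales and to all orders in perturbation theory. For four-dimensional Yang-Mills theory with a compact semisimple group it holds on every globally hyperbolic spacetime. For anomaly-free gravity it holds whenever the background has non-compact Cauchy surfaces or has no Killing fields.
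\end{abstract}
\maketitle

\section{Introduction}

The gauge symmetry of a quantum field theory is encoded in the Zinn-Justin equation for its effective action \cite{ZJ}. The functional Renormalization Group describes the same effective action as the end point of a flow, driven by a mass-like regulator \cite{Wet}. Since the regulator is not gauge invariant, the symmetry identity has to be modified along the flow \cite{Ell}.

On Lorentzian spacetimes the flow can be formulated in perturbative Algebraic Quantum Field Theory (pAQFT), with a local regulator function $q_k$ \cite{DDPR}. D'Angelo and Rejzner \cite{DR} extended this construction to gauge theories in the Batalin-Vilkovisky (BV) formalism. They paired $q_k$ with an odd field $\eta$, and deduced from the Quantum Master Equation (QME) the \emph{effective master equation}
\begin{equation}\label{eq:DR}
\delta_0\tilde\Gamma_k+\int_x\left[\frac{\delta\tilde\Gamma_k}{\delta\sigma}\frac{\delta\tilde\Gamma_k}{\delta\phi}+q_k\frac{\delta\tilde\Gamma_k}{\delta\eta}\right]=i\hbar\mathcal A\ .
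\end{equation}
Here $\tilde\Gamma_k$ is the effective average action with the regulator term included, $\sigma$ denotes the BRST sources, $\delta_0$ is the free Koszul differential, and $\mathcal A$ is an anomaly.

Two obstacles separate \eqref{eq:DR} from an exact Zinn-Justin equation. The first is $\mathcal A$, which the QME alone does not force to vanish. A cohomological argument that it should be harmless is indicated in \cite{DR}. The second is the hypothesis: the QME is assumed also where the interaction is switched on, and for Yang-Mills theory with a hyperbolic free equation it fails there (Remark \ref{rem:global}). Its failure adds a boundary term to $\delta_0$. This term, unlike $\delta_0\tilde\Gamma_k$, need not vanish in the free state.

In this paper we overcome both obstacles and prove
\begin{equation}\label{eq:goal}
\int_x\left[\frac{\delta_R\tilde\Gamma_k}{\delta\sigma}\frac{\delta_L\tilde\Gamma_k}{\delta\phi}+q_k\frac{\delta_L\tilde\Gamma_k}{\delta\eta}\right]=0\ .
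\end{equation}
We assume only the \emph{local} QME, that is, the absence of a gauge anomaly where the coupling is constant. The results are the following.
\begin{enumerate}
\item For any gauge algebra, open or closed, an explicit local counterterm removes $\mathcal A$. Equation \eqref{eq:goal} then holds in every Hadamard functional which is invariant under the interacting BRST differential (Theorem \ref{thm:main}).
\item Conversely, \eqref{eq:goal} implies both the local QME and the invariance of the functional (Theorem \ref{thm:converse}).
\item Invariant Hadamard functionals exist if the complex of free solutions has no cohomology in positive degree (Theorem \ref{thm:exist}). For linearised Yang-Mills theory and gravity this condition fails exactly when the Cauchy surface is compact and the background has a symmetry. In that case some interactions admit no invariant functional (Propositions \ref{prop:H} and \ref{prop:sharp}).
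\item Semisimple Yang-Mills theory around the zero connection has an invariant functional also when the Cauchy surface is compact (Theorem \ref{thm:compact}). In four dimensions it therefore satisfies \eqref{eq:goal} on every globally hyperbolic spacetime (Corollary \ref{cor:YM}).
\end{enumerate}

Several ingredients come from earlier work. Coupling a mass operator through a BRST doublet is a standard device of algebraic renormalization in flat space \cite{Dud}. Our counterterm is a gauge transformation, in the sense of \cite{Get}, in the $L_\infty$ algebra of the anomalous Master Ward Identity \cite{Fro,BDFR}. The boundary term is a form of the interacting BRST charge of Hollands \cite{Hol}. Rejzner and Schiavina \cite{RS} have recently developed a general theory of such terms, and Lemma \ref{lem:sV} is a variant of their boundary-corrected BV operator.

The main novelty lies in items (2)--(4), which turn the algebraic identity into an equation for a numerical effective action. On curved spacetimes that equation is treated as formal in \cite{Hol}, because of infrared problems. It has been derived from the Schwinger-Keldysh path integral, for a BRST invariant initial state, in \cite{KMT}. Interacting physical states were obtained in \cite{DF98,Hol} by deforming a positive free representation. That construction uses a spatially compact region, where ghost zero modes cause difficulties \cite{DF98,WZ,GHL}. Our argument is cohomological instead. It needs no compactness, it accommodates the zero modes, and it keeps the connected functions free of negative powers of $\hbar$.

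As in \cite{DR}, the generating functionals are formal power series in the coupling and in the regulator. We do not prove that our invariant functionals are positive on gauge-invariant observables; the master equation does not require it.

The paper is organised as follows. Section \ref{sec:BV} fixes the framework and introduces the interacting differential. Section \ref{sec:gen} defines the counterterm and the generating functionals. Section \ref{sec:sym} contains the effective master equation and its converse. In Section \ref{sec:sol} we construct the invariant functionals, and in Section \ref{sec:flow} we discuss the flow.

\section{The functional approach to pAQFT}\label{sec:BV}

\subsection{The free theory}
Let $\M$ be a connected globally hyperbolic spacetime, $t:\M\to\mathbb R$ a Cauchy temporal function and $\Cc$ one of its level sets. We put
\[
\N=\{-1\le t\le0\}\ ,\qquad \Oc=\{t>0\}\ .
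\]
The interaction will be switched on in $\N$, and all sources will have compact support in $\Oc$. By shifting $t$, we can make $\Oc$ contain any given compact set.

The gauge-fixed field multiplet $\ph$ is graded by parity and ghost number, and $\ph^\ddagger$ denotes the antifields. The antibracket is
\[
\{F,G\}=\int_x\left(\frac{\delta_RF}{\delta\ph^\ddagger}\frac{\delta_LG}{\delta\ph}-\frac{\delta_RF}{\delta\ph}\frac{\delta_LG}{\delta\ph^\ddagger}\right).
\]
The free action is $I_0=\frac12\int\ph P\ph+\int(\gamma_0\ph)\ph^\ddagger$, where $P$ and $\gamma_0$ are differential operators. We assume that $\{I_0,I_0\}=0$ and that $P$ is Green hyperbolic, with causal propagator $\Delta=\Delta_R-\Delta_A$. The free BV differential is $s_0=\{I_0,\cdot\}$.

The operator $\gamma_0$ squares to zero and preserves the space $\Sol$ of complex smooth solutions of $P\ph=0$, on which we impose no support condition. We place the solutions for the fields of ghost number $-p$ in degree $p$. Then $(\Sol,\gamma_0)$ is a bounded cochain complex of nuclear Fr\'echet spaces.

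\begin{example}[Yang-Mills theory and gravity]\label{ex:YM}
Linearise either theory around a solution. The multiplet is $(a,b,c,\bar c)$, and the gauge generator $D$ is the background covariant derivative or the Killing operator. In the Feynman or de Donder gauge,
\[
I_0=\int_x\left(\tfrac12aP_{\rm inv}a+bD^*a-\tfrac12b^2-\bar c\,\Box_0c+(Dc)a^\ddagger+b\,\bar c^\ddagger\right).
\]
With the usual fibre pairings and normalisations, $\Box_0=D^*D$ and $\Box_1=P_{\rm inv}+DD^*$ are normally hyperbolic. On solutions $b=D^*a$, so $\Sol$ is the complex
\begin{equation}\label{eq:complex}
\ker\Box_0\xrightarrow{\ D\ }\ker\Box_1\xrightarrow{\ D^*\ }\ker\Box_0
\end{equation}
in degrees $-1,0,1$.
\end{example}

\subsection{Quantum theory and renormalization}
We fix a two-point function $\Delta_+$. This is a bisolution of ghost number zero which satisfies the microlocal spectrum condition and $\Delta_+-\Delta_+^T=i\Delta$, where $T$ is the graded transpose. We require it to be $\gamma_0$-invariant; in our applications its existence is proved in Section \ref{sec:sol}. The algebra $\A$ of compactly supported, polynomial, microcausal functionals of $(\ph,\ph^\ddagger)$ carries the star product defined by $\hbar\Delta_+$, and $s_0$ is a derivation of it. Another choice of $\Delta_+$ gives an isomorphic theory. We write $\Delta_F=\Delta_++i\Delta_A$.

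All objects are formal power series in the coupling $\lambda$ and in the external fields $j,\sigma,q,\eta$. The external fields take values in an auxiliary graded commutative algebra. The coefficients of the series are Laurent polynomials in $\hbar$, and a series is called \emph{regular} if no negative power occurs. The local functionals which we exponentiate are even, regular and without a term of order zero. We put
\[
S(F)=T\big(e^{iF/\hbar}\big)\ ,\qquad S(F;G_1,\dots,G_n)=T\big(G_1\cdots G_ne^{iF/\hbar}\big)\ ,
\]
where $T$ is the renormalised time ordering. We use the following standard properties \cite{BF,HW,DF01,Hol}.
\begin{itemize}
\item[(T1)] If $\supp F\cap J^-(\supp G)=\emptyset$, then
\[
S(F+V+G)=S(F+V)\star S(V)^{-1}\star S(V+G)\ .
\]
\item[(T2)] $T$ commutes with derivatives in the fields and antifields. For $J=\int\ph j$ we have $S(F;J)=M_JS(F)$, where $M_J=J+\frac\hbar i\partial_{\psi_j}$ and $\partial_{\psi_j}$ is the derivative along $\psi_j=i\Delta_Fj$. Note that $P\psi_j=-j$.
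\item[(T3)] The restriction $T_1$ of $T$ to local functionals is a bijection which preserves supports. The numerical coefficients in the Wick expansion of $T$ satisfy the microlocal spectrum condition. In particular, their wave front sets contain no covector of the form $(p,0,\dots,0)$.
\item[(T4)] $T$ preserves the ghost number and the weight in which fields and antifields count $1$ and $\hbar$ counts $2$. The pointwise logarithm $\frac\hbar i\log S(F)$ is regular.
\end{itemize}
We also use the \emph{anomalous Master Ward Identity} \cite{BD,Hol,FR,Fro}, in the off-shell form of \cite{Fro}:
\begin{equation}\label{eq:MWI}
s_0S(F)=\ih S(F;\K(F))\ ,\qquad \K(F)=s_0F+\tfrac12\{F,F\}-i\hbar A(F)\ .
\end{equation}
The anomaly is $A(F)=\sum_{n\ge1}A_n(F,\dots,F)/n!$. The multilinear maps $A_n$ are regular and raise the ghost number by one. The functional $A_n(F_1,\dots,F_n)$ is local, is supported in $\bigcap_i\supp F_i$, and vanishes if this set is empty.

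Define $\hat s_F$ by $\K(F+\epsilon G)=\K(F)+(-1)^{|G|}\epsilon\,\hat s_FG$, where $\epsilon^2=0$ and $\epsilon G$ is even. Thus $\hat s_F=s_0+\{F,\cdot\}+O(\hbar)$, and differentiating \eqref{eq:MWI} gives
\begin{equation}\label{eq:MWI2}
s_0S(F;G)=S(F;\hat s_FG)+\ih S(F;\K(F),G)\ .
\end{equation}

The external field $q$ is even of ghost number $0$, and $\eta$ is odd of ghost number $-1$. The differential $\dd=\int q\,\delta_L/\delta\eta$ anticommutes with $s_0$. Let $\tau_\sigma$ be the shift $\ph^\ddagger\mapsto\ph^\ddagger+\sigma$, and put $\Sigma_0=\int(\gamma_0\ph)\sigma$. Versions of the next lemma can be found in \cite{Hol,Fro,BDFR}.

\begin{lemma}\label{lem:K}
For every even local $F$ and every $J=\int\ph j$,
\begin{enumerate}
\item[(a)] $(\hat s_F+\dd)(\K(F)+\dd F)=0$;
\item[(b)] $\K(F+J)=\K(F)+\{I_0+F,J\}$;
\item[(c)] $\K(\tau_\sigma F+\Sigma_0)=\tau_\sigma\K(F)$.
\end{enumerate}
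\end{lemma}
\begin{proof}
The map $G\mapsto S(F;G)$ is injective, since its leading term is $T_1$.

(a) Equations \eqref{eq:MWI} and \eqref{eq:MWI2} remain true if $s_0$, $\K(F)$ and $\hat s_F$ are replaced by $s_0+\dd$, $\K(F)+\dd F$ and $\hat s_F+\dd$. Now use $(s_0+\dd)^2S(F)=0$, together with $S(F;G,G)=0$ for odd $G$.

(b) By (T2), $S(F+J;G)=e^{iM_J/\hbar}S(F;G)$. The invariance of $\Delta_F$ and the relation $P\psi_j=-j$ give
\[
[s_0,M_J]=M_{s_0J}+\tfrac\hbar i\{J,\cdot\}\ .
\]
Here $\{J,\cdot\}$ is a derivative in a constant antifield direction, so the right-hand side commutes with $M_J$. Hence
\[
s_0S(F+J)=e^{iM_J/\hbar}\Big(s_0+\ih M_{s_0J}+\{J,\cdot\}\Big)S(F)=\ih S\big(F+J;\K(F)+s_0J+\{J,F\}\big)\ .
\]

(c) We have $\tau_\sigma s_0=(s_0+\{\Sigma_0,\cdot\})\tau_\sigma$ and $\tau_\sigma S(F)=S(\tau_\sigma F)$. Applying $\tau_\sigma$ to \eqref{eq:MWI} gives $\tau_\sigma\K(F)=\K(\tau_\sigma F)+\{\Sigma_0,\tau_\sigma F\}$. Since $\Sigma_0$ is linear and $s_0\Sigma_0=0$, the claim follows from (b).
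\end{proof}

\subsection{IR regularization and the local QME}
An \emph{interaction} is an even, regular local density $\Lc=O(\lambda)$ of ghost number zero which vanishes for $t\le-1$. Each of its coefficients is a polynomial in the jets of the fields and antifields. The standard example is $\chi\Lc_{\rm int}$, where $\chi=\chi(t)$ vanishes for $t\le-1$ and equals $1$ for $t\ge0$. We write $V=V(f)=\int f\Lc$ for a test function $f$. A test function is called \emph{large} if it equals $1$ near a sufficiently large compact set, and $f$ is always taken large.

Since $\K(V(f))$ has no constant term, it is the integral of the density
\[
\kappa_f=\int_0^1dr\sum_{\Phi=\ph,\ph^\ddagger}\Phi\,\frac{\delta_L\K(V(f))}{\delta\Phi}(r\ph,r\ph^\ddagger)\ .
\]
On the interior of $\{f=1\}$ this density does not depend on $f$. We call it $\kappa$, and write $\kappa(g)=\int g\kappa$.

\begin{definition}
The \emph{local QME} holds if $\kappa=0$ on $\Oc$. In that case $\kappa$ is supported in $\N$.
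\end{definition}

For four-dimensional pure Yang-Mills theory, Hollands \cite{Hol} proved that $T$ can be chosen so that the local QME holds.

\begin{remark}\label{rem:global}
For non-abelian Yang-Mills theory around the zero connection, $\kappa$ cannot vanish everywhere, however the interaction is switched on. Otherwise the classical first-order part $s_1$ of $\{V,\cdot\}$ would anticommute with $s_0$. Evaluate $(s_0s_1+s_1s_0)a$ on a configuration with constant $c$ and no other component. The vector field $s_0$ vanishes there, so $d(s_1c)=0$. But $s_1c$ equals $-\frac12[c,c]$ in $\Oc$ and vanishes in the past.

Moving the term $(\gamma_0\ph)\ph^\ddagger$ into the interaction, as in \cite{DR}, does not help as long as $P$ stays hyperbolic. The cut-off version of $\gamma_0$ would then be a symmetry of $P$. It would send solutions to solutions vanishing in the past, and hence to zero.
\end{remark}

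For local functionals supported in $\{t\ge-1\}$ we put
\begin{gather*}
Z(F)=S(V)^{-1}\star S(V+F)\ ,\qquad Z(F;G)=S(V)^{-1}\star S(V+F;G)\ ,\\
R(G)=Z(0;G)\ ,\qquad R(G;G')=S(V)^{-1}\star S(V;G',G)-R(G')\star R(G)\ .
\end{gather*}
By (T1), these do not depend on the large function $f$. The interacting field $R(G)$ and the retarded product $R(G;G')$ are supported in $J^-(\supp G)\cap\{t\ge-1\}$. The latter vanishes if $\supp G'$ does not meet this set.

Functionals of the form $e^{iX/\hbar}$ with $X$ regular are stable under star products and inverses, because a connected graph with $v$ vertices has at least $v-1$ edges. We refer to this as the \emph{linked cluster argument}. With (T4), it shows that $\frac\hbar i\log Z(F)$ and $R(G)$ are regular.

\begin{lemma}\label{lem:sV}
Assume the local QME, and put $B(g)=R(\kappa(g))$.
\begin{enumerate}
\item[(a)] For $X\in\A$ and $g$ large, $s_VX:=s_0X+\ih[B(g),X]_\star$ does not depend on $g$, and $s_V^2=0$. If $\Cc$ is compact, $B=B(g)$ itself does not depend on the large function $g$, and $s_0B+\ih B\star B=0$.
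\item[(b)] If $F$ is supported in $\Oc$, then $s_VZ(F)=\ih Z\big(F;\K(V+F)-\K(V)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $f$ large compared with $g$, and split $\K(V)=G+G'$ with $G=\kappa(g)$. Then $G'$ is supported in $\supp(1-g)\cap\{t\ge-1\}$.

(a) The set $L=J^+\big(J(\supp X)\cap\N\big)\cap\N$ is compact. If $Y\subset\N$ is closed and disjoint from $L$, then $J^-(Y)\cap\N$ is spacelike to $\supp X$, so functionals supported there commute with $X$. This applies to $B(g)-B(g')$ when $g=g'=1$ near $L$, and proves the independence of $g$.

Next, $s_V^2X=\ih[s_0B(g)+\ih B(g)\star B(g),X]_\star$ for $g$ large. From \eqref{eq:MWI}, \eqref{eq:MWI2} and $S(V;G,G)=0$ we get
\begin{equation}\label{eq:curv}
s_0B(g)+\ih B(g)\star B(g)=R(\hat s_VG)+\ih R(G;G')\ .
\end{equation}
Choose $g_1=1$ near $L$, and then $g=1$ near $J^-(\supp g_1)\cap\{t\ge-1\}$. Put $Y=\N\cap\supp(1-g_1)$. By Lemma \ref{lem:K}(a), $\hat s_VG=-\hat s_VG'$, so this functional is supported in $\supp G\cap\supp G'\subset Y$. Moreover $R(\kappa(g_1);G')=0$, so $R(G;G')=R(\kappa(g-g_1);G')$. Both terms on the right of \eqref{eq:curv} are thus supported in $J^-(Y)\cap\N$, and they commute with $X$. If $\Cc$ is compact we can take $g_1=1$ near $\N$, and then both terms vanish.

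(b) By \eqref{eq:MWI},
\begin{equation}\label{eq:s0Z}
s_0Z(F)=\ih\Big(Z\big(F;\K(V+F)\big)-R(\K(V))\star Z(F)\Big)\ .
\end{equation}
The support of $F$ does not meet the past of $\supp G$. For $g$ large, $\supp G'$ does not meet the past of $\supp F$. So (T1) gives $Z(F;G)=Z(F)\star B(g)$ and $Z(F;G')=R(G')\star Z(F)$. Hence
\[
Z(F;\K(V))-R(\K(V))\star Z(F)=-[B(g),Z(F)]_\star\ ,
\]
and the claim follows.
\end{proof}

\section{Generating functionals}\label{sec:gen}

\subsection{The regulator and its counterterm}
Following \cite{DR}, we set
\[
\Xi=-\frac12\int_x\eta\,\ph^2\ ,\qquad Q_k=\dd\Xi=-\frac12\int_xq\,\ph^2\ ,
\]
where $q=q_k$ and $\ph^2$ is a pointwise, even quadratic form of ghost number zero. Let $I=I_0+V$, and let $\alpha_\Xi$ be the substitution $\ph^\ddagger\mapsto\ph^\ddagger+\delta_L\Xi/\delta\ph$. We define the \emph{regulated interaction} $V_k$ as the value at $r=1$ of the solution of
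\begin{equation}\label{eq:ode}
\frac{dV_r}{dr}=(\hat s_{V_r}+\dd)\,\Xi\ ,\qquad V_{r}\big|_{r=0}=V\ .
\end{equation}
The right-hand side raises the order in $(\eta,q)$, so iteration gives a unique solution.

\begin{proposition}\label{prop:ct}
We have $I_0+V_k=\alpha_\Xi(I)+Q_k+\hbar C$, where $C$ is a regular local functional of ghost number zero. It is independent of $f$, is supported in $\supp\eta\cup\supp q$, and vanishes for $\eta=q=0$. If the local QME holds, then
\begin{equation}\label{eq:MC}
\K(V_k)+\dd V_k=\K(V)\ .
\end{equation}
\end{proposition}
\begin{proof}
If the anomaly is dropped, \eqref{eq:ode} reads $\dot V_r=\{I_0+V_r,\Xi\}+Q_k$. Its solution is $I_0+V_r=\alpha_{r\Xi}(I)+rQ_k$. The anomaly carries a factor $\hbar$, and every step of the iteration is local in $\Xi$. This proves the statements on $C$.

Put $E_r=\K(V_r)+\dd V_r-\K(V)$, so that $E_0=0$ and $\dot E_r=(\hat s_{V_r}+\dd)^2\Xi$. Differentiating Lemma \ref{lem:K}(a) in the direction $\Xi$ gives
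\[
(\hat s_{V_r}+\dd)^2\,\Xi=\pm\K''(V_r)\big(E_r+\K(V),\Xi\big)\ ,
\]
where $\K''$ is the second derivative of $\K$. This bilinear map vanishes on arguments with disjoint supports. By the local QME, $\K(V)$ and $\Xi$ have disjoint supports. So $\dot E_r=\pm\K''(V_r)(E_r,\Xi)$, and $E_r=0$ by induction on the order in $(\eta,q)$.
\end{proof}

The regularised generating functional is
\begin{equation}\label{eq:Zk}
Z_k=Z(F_k)\ ,\qquad F_k=\tau_\sigma V_k+\Sigma_0+J-V\ .
\end{equation}
If $I$ is linear in the antifields, then $F_k=J+\Sigma+Q_k+H+\hbar\tau_\sigma C$, with $\Sigma=\tau_\sigma I-I$ and $H=\{I,\Xi\}$. Apart from the counterterm, this is the definition of \cite{DR}.

\subsection{Hadamard functionals}
Let $\Sym^n\Sol$ be the space of graded symmetric smooth sections over $\M^n$ which solve the free equation in each variable. It is the symmetric part of $\Sol^{\hat\otimes n}$. A \emph{Hadamard functional} is a finite sum
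\[
\mu(X)=\sum_n\frac1{n!}\big\langle\mu_n,X^{(n)}(0)\big\rangle\ ,\qquad\mu_n\in\Sym^n\Sol\ ,
\]
where the derivatives are taken in $\ph$, at $\ph=\ph^\ddagger=0$. It is determined by the polynomial $\hat\mu(j)=\mu(e^{iJ/\hbar})$, the exponential being pointwise. A functional of degree $p$ is non-zero only in ghost number $-p$. The simplest example is $\omega_0(X)=X(0)$.

The vector field $s_0$ is tangent to $\Sol\times\{0\}$. So $\mu\mapsto\mu\circ s_0$ is, up to signs, the differential induced by $\gamma_0$ on $\Sym\Sol=\bigoplus_n\Sym^n\Sol$. On polynomials in $j$ it acts as a derivation, which we denote by $\partial$.

\begin{lemma}\label{lem:had}
If $\mu$ is a Hadamard functional and $Y\in\A$, then so are $\mu(Y\star\cdot)$ and $\mu(\cdot\star Y)$. Under the local QME, so is every coefficient of $\mu\circ s_V$.
\end{lemma}
\begin{proof}
The first statement is the argument of \cite{HR}. The new kernels are obtained from $Y^{(m+n)}(0)$ by contracting $m$ arguments with a smooth kernel and the other $n$ with $\Delta_+$. The wave front set of $Y^{(m+n)}(0)$ contains no covector whose entries all lie in the same closed light cone. The result is therefore smooth, and it solves the free equation in each variable.

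On functionals supported in a given relatively compact open set, $s_V$ is computed with a fixed $B(g)$. So the kernels of $\mu\circ s_V$ are smooth solutions there, and they agree on overlaps. By (T4), their number at each order in $\lambda$ is bounded independently of $g$.
\end{proof}

\begin{definition}
A \emph{reference functional} is a series $\omega=\omega_0+O(\lambda)$ of Hadamard functionals of degree zero, with $\omega(1)=1$. It is \emph{admissible} if $\hat\omega=e^{iw/\hbar}$ with $w$ regular. It is \emph{invariant} if $\omega\circ s_V=0$.
\end{definition}

\subsection{The effective average action}
Given a reference functional, we define
\[
W_k=\frac\hbar i\log\omega(Z_k)\ ,\qquad\langle G\rangle=\frac{\omega(Z(F_k;G))}{\omega(Z_k)}\ ,\qquad\phi_j=\frac{\delta_RW_k}{\delta j}=\langle\ph\rangle\ .
\]
If $\omega$ is admissible, the linked cluster argument shows that $W_k$ is regular.

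The \emph{mean field} $\phi_j$ is smooth on $\Oc$. Indeed, with $S=S(V+F_k)$ and $\mu=\omega(S(V)^{-1}\star\cdot)$, property (T2) gives
\[
\omega(Z_k)\,\phi_j(x)=\mu(\ph(x)S)+\hbar\int_y\Delta_F(x,y)\,\mu\Big(\frac{\delta_LS}{\delta\ph(y)}\Big)\ .
\]
The first term is a smooth solution by Lemma \ref{lem:had}, and $\mu(\delta_LS/\delta\ph)$ is a test section by (T3). Applying $P$, we find $P\phi_j=-j+\varrho(j)$, where $\varrho$ has positive order in $(\lambda,\sigma,q,\eta)$.

To invert this relation, choose $h\in C_c^\infty(\Oc)$ equal to $1$ near the support of the sources under consideration. For a smooth configuration $\phi$, let $j_\phi$ be the unique formal solution of $j=h\,(\varrho(j)-P\phi)$. Then $j_{\phi_j}=j$. We put
\[
\tilde\Gamma_k=W_k(j_\phi)-\int_x\phi\,j_\phi\ ,\qquad\Gamma_k=\tilde\Gamma_k-Q_k(\phi)\ .
\]
These are regular if $W_k$ is. At a mean field $\phi=\phi_j$ the variation of $j_\phi$ drops out of all first derivatives. Hence, independently of $h$,
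\begin{equation}\label{eq:leg}
\frac{\delta_L\tilde\Gamma_k}{\delta\phi}=-j\ ,\qquad\frac{\delta\tilde\Gamma_k}{\delta u}=\frac{\delta W_k}{\delta u}\quad(u=\sigma,\eta,q)\ .
\end{equation}

Identities for $\tilde\Gamma_k$ are always meant at mean fields. On a compact subset of $\Oc$ this is no restriction on $\phi$. Indeed, $\psi-\phi_{-P\psi}$ has positive order for every test section $\psi$. So $\psi=h(\phi+\psi-\phi_{-P\psi})$ can be solved by iteration, and then $\phi_{-P\psi}=\phi$ wherever $h=1$.

\section{Symmetries}\label{sec:sym}

\subsection{The effective master equation}

\begin{theorem}\label{thm:main}
Assume the local QME. Then the generating functional \eqref{eq:Zk} satisfies
\begin{equation}\label{eq:ward}
s_VZ_k+\int_x\left[q_k\frac{\delta_LZ_k}{\delta\eta}-\frac{\delta_RZ_k}{\delta\sigma}\,j\right]=0\ .
\end{equation}
In every invariant reference functional, the effective average action satisfies the exact effective master equation \eqref{eq:goal}.
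\end{theorem}
\begin{proof}
By Lemma \ref{lem:K}(b) and (c),
\begin{equation}\label{eq:KF}
\K(V+F_k)=\tau_\sigma\K(V_k)+\int_x\frac{\delta_RF_k}{\delta\sigma}\,j\ .
\end{equation}
The local QME gives $\tau_\sigma\K(V)=\K(V)$. So \eqref{eq:MC} implies $\tau_\sigma\K(V_k)=\K(V)-\dd F_k$. Lemma \ref{lem:sV}(b) now yields
\[
s_VZ_k=\ih Z\Big(F_k;-\dd F_k+\int_x\frac{\delta_RF_k}{\delta\sigma}\,j\Big)=-\dd Z_k+\int_x\frac{\delta_RZ_k}{\delta\sigma}\,j\ ,
\]
which is \eqref{eq:ward}. An invariant $\omega$ annihilates the left-hand side. Dividing by $\omega(Z_k)$ we get $\dd W_k-\int(\delta_RW_k/\delta\sigma)\,j=0$, and \eqref{eq:leg} turns this into \eqref{eq:goal}.
\end{proof}

\begin{remark}
The hypotheses of \cite{DR} correspond to $\gamma_0=0$, a compactly supported $V$, and $\K(V)=0$ everywhere. Then $B=0$ and $s_V=\delta_0$, and $\omega_0$ is invariant. Dividing \eqref{eq:ward} by $Z_k$ gives \eqref{eq:DR} with $\mathcal A=0$. No assumption on the local BV cohomology, on power counting or on the dependence of $V$ on the antifields has been used.
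\end{remark}

\subsection{Necessity of the hypotheses}

\begin{theorem}\label{thm:converse}
Let $\Lc$ be any interaction and $\omega$ any reference functional. Let $V_k-V$ be any local functional, supported in $\Oc$, which vanishes for $q=\eta=0$. If the resulting $\tilde\Gamma_k$ satisfies \eqref{eq:goal}, then the local QME holds and $\omega$ is invariant.
\end{theorem}
\begin{proof}
Set $q=\eta=0$, so that the hypothesis reads $\omega\big(\int(\delta_RZ_k/\delta\sigma)j\big)=0$. Let $N$ be the lowest order in $\lambda$ at which $\kappa$ does not vanish on $\Oc$, and put $N=\infty$ if there is none. The terms of $\kappa$ of order less than $N$ are supported in $\N$. Use them to define an operator $s'$ by the formula for $s_V$, and put $\mu=\omega\circ s'$. As in Lemma \ref{lem:had}, $\mu$ is a series of Hadamard functionals, and $\mu(1)=0$.

Insert \eqref{eq:KF} in \eqref{eq:s0Z}, and treat the terms of order less than $N$ in $\K(V)$ as in the proof of Lemma \ref{lem:sV}(b). Let $\K_N$ be the coefficient of $\lambda^N$ in $\K(V)$, and let $J'=J+\Sigma_0$. Applying $\omega$, we obtain
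\begin{equation}\label{eq:conv}
\mu(Z_k)=\ih\lambda^N\,\omega_0\Big(S(J';\tau_\sigma\K_N)-T_1\K_N\star S(J')\Big)+O(\lambda^{N+1})\ .
\end{equation}
For $N=\infty$ the right-hand side is zero.

Suppose that the first non-zero coefficient of $\mu$ had order less than $N$. By \eqref{eq:conv} with $\sigma=0$, it would vanish on $S(J)$, which is an invertible multiple of $e^{iJ/\hbar}$, for all $j$ supported in $\Oc$. Its kernels would vanish on the powers of $\Oc$. Being solutions, they would then vanish everywhere. Hence $\mu=O(\lambda^N)$. For $N=\infty$ this is the claim.

Suppose now that $N<\infty$. Given test sections $\psi,\sigma$ in $\Oc$, choose $j$ so that $J'=-\int\ph P\psi$. Then $S(J')$ equals an invertible constant $z$ on $\Sol$. The coefficient of $\lambda^N$ on the left of \eqref{eq:conv} therefore vanishes, and
\[
\omega_0(T_1\K_N\star S(J'))=z\,(T_1\K_N)(0)=0
\]
by ghost number. By (T2), $\omega_0(S(J';\tau_\sigma\K_N))=z\,(T_1\K_N)(\psi,\sigma)$. So the local functional $T_1\K_N$ vanishes on all configurations supported in any given relatively compact open subset of $\Oc$, once $f$ is large. By (T3), the coefficient of $\lambda^N$ in $\kappa$ vanishes on $\Oc$. This contradicts the choice of $N$.
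\end{proof}

\section{Solution of the invariance condition}\label{sec:sol}

By Theorems \ref{thm:main} and \ref{thm:converse}, it remains to solve $\omega\circ s_V=0$.

\subsection{Cohomology condition}
We consider the following condition on the free theory:
\begin{equation}\label{eq:H}
H^p(\Sol,\gamma_0)=0\qquad\text{for all }p>0\ .\tag{H}
\end{equation}

\begin{lemma}\label{lem:kun}
If \eqref{eq:H} holds, then $\Sym^n\Sol$ has no cohomology in positive degree. Moreover, any two-point function can be made $\gamma_0$-invariant by adding a smooth symmetric bisolution.
\end{lemma}
\begin{proof}
Let $\Sol'$ be the closed subcomplex which consists of the negative degrees and the cocycles of degree zero. By \eqref{eq:H}, $\Sol/\Sol'$ is an exact complex of Fr\'echet spaces. The completed tensor product with a nuclear Fr\'echet space preserves such exact sequences \cite{Tre}. Replacing one factor at a time, we see that $\Sol^{\hat\otimes n}$ has the same cohomology as $(\Sol')^{\hat\otimes n}$, which vanishes in positive degree. The symmetric part is a direct summand.

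Let $\Delta_+'$ be a two-point function, and let $u$ be its image under the differential induced by $\gamma_0$. Since $\Delta$ is invariant, $u$ is graded symmetric. Its wave front set is thus symmetric under exchange of the arguments, and it also obeys the microlocal spectrum condition. It is therefore empty. So $u$ is a cocycle of degree one in $\Sym^2\Sol$, and we subtract a primitive of $u$ from $\Delta_+'$.
\end{proof}

\begin{theorem}\label{thm:exist}
Assume \eqref{eq:H} and the local QME. Then there exists an admissible, invariant reference functional. It does not depend on the external fields or on $k$.
\end{theorem}
\begin{proof}
Let $w=O(\lambda)$ be a regular series with coefficients of degree zero in $\Sym\Sol$, regarded as polynomials in $j$, and with $w(0)=0$. It defines an admissible $\omega$ through $\hat\omega=e^{iw/\hbar}$. We have
\[
[B(g),e^{iJ/\hbar}]_\star=Y_j\,e^{iJ/\hbar}\ ,\qquad Y_j(\ph)=B(g)(\ph+i\Delta_+j)-B(g)(\ph+i\Delta_+^Tj)\ .
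\]
Therefore $\widehat{\omega\circ s_V}=\ih e^{iw/\hbar}\,m(w)$, where
\[
m(w)=\partial w+e^{-iw(j)/\hbar}\,Y_j\Big(\frac\hbar i\frac{\delta}{\delta j'}\Big)e^{iw(j')/\hbar}\Big|_{j'=j}\ .
\]
Each derivative comes with a factor $\hbar$, and $B(g)$ is regular. So $m(w)$ is regular. By Lemma \ref{lem:had}, its coefficients are elements of degree one of $\Sym\Sol$. Since $B(g)=O(\lambda)$, we have $m(0)=O(\lambda)$ and
\[
m(w+\lambda^Nu)=m(w)+\lambda^N\partial u+O(\lambda^{N+1})\ .
\]

Suppose that $m(w)=\lambda^Nm_N+O(\lambda^{N+1})$. The lowest order of $(\omega\circ s_V)\circ s_V=0$ is $\partial m_N=0$. Apply Lemma \ref{lem:kun} to each of the finitely many homogeneous components of $m_N$ in $j$ and $\hbar$. This gives a regular $u$ of degree zero, with $u(0)=0$ and $\partial u=-m_N$. Then $m(w+\lambda^Nu)=O(\lambda^{N+1})$. Starting from $w=0$ and iterating, we obtain a series with $m(w)=0$.
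\end{proof}

\subsection{Yang-Mills theory and gravity}
For the theories of Example \ref{ex:YM}, condition \eqref{eq:H} says that $D^*$ in \eqref{eq:complex} is surjective. The next proposition is a form of the classical criterion for linearisation stability \cite{Mon,Kha}. We include a proof because we need it for solutions with arbitrary support.

\begin{proposition}\label{prop:H}
For the theories of Example \ref{ex:YM}, condition \eqref{eq:H} holds if and only if $\Cc$ is non-compact or $D\xi=0$ has no non-zero solution.
\end{proposition}
\begin{proof}
There are a connection $\mathbb D$ on a vector bundle and differential operators $E,\Lambda$ such that $\mathbb DE=\Lambda D$, and such that $(E\xi,D\xi)$ determines the $1$-jet of $\xi$ pointwise. For Yang-Mills theory take $\mathbb D=D$ and $E=\Lambda=1$. For gravity take $E\xi=(\xi_\mu,\nabla_{[\mu}\xi_{\nu]})$ and the Killing transport connection. Let $\mathbb D_\Cc$ be the restriction of $\mathbb D$ to $\Cc$, and let $\Delta_0,\Delta_1$ be the causal propagators of $\Box_0,\Box_1$.

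By Green's formula, every $u\in\ker\Box_0$ equals $\Delta_0v$ for a distribution of the form
\[
v(\xi)=\int_\Cc\big(e\cdot E\xi+e'\cdot D\xi\big)\ ,
\]
with $e,e'$ smooth. If $e=\mathbb D_\Cc^t\,y$ for a smooth $y$, then $v(\xi)=\int_\Cc(y\cdot\Lambda D\xi+e'\cdot D\xi)$. Hence $v=D^*v'$, where $v'$ is a finite sum of derivatives of smooth layers on $\Cc$. Then $\Delta_1v'$ is a smooth solution, and $u=D^*\Delta_1v'$.

With auxiliary positive fibre metrics, the range of $\mathbb D_\Cc^t$ contains that of a connection Laplacian on $\Cc$. If $\Cc$ is non-compact, this operator is surjective on smooth sections. This is Malgrange's theorem \cite{Mal} for elliptic operators on a connected open manifold whose transpose has the unique continuation property, which holds here by \cite{Aro}. So $D^*$ is surjective.

If $\Cc$ is compact, the range of the Laplacian has finite codimension. The range of $D^*$ in $\ker\Box_0$ then has finite codimension, and so it is closed. A continuous functional on $\ker\Box_0$ is given by a compactly supported distribution $z$. It is non-zero exactly when $\xi=\Delta_0z\ne0$, and it annihilates the range exactly when $\Delta_1Dz=D\xi=0$. Such a $\xi$ is smooth, because $E\xi$ is parallel. Conversely, every solution of $D\xi=0$ solves $\Box_0\xi=0$, and so is of the form $\Delta_0z$. The cokernel of $D^*$ is therefore dual to $\ker D$.
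\end{proof}

Two-point functions for $\Box_0$ and $\Box_1$ exist by the deformation argument of \cite{FNW}: one deforms the metric, the connection and the potential in the past to those of a massive ultrastatic operator. So under \eqref{eq:H}, Lemma \ref{lem:kun} provides the invariant $\Delta_+$ assumed in Section \ref{sec:BV}.

Condition \eqref{eq:H} cannot be dropped from Theorem \ref{thm:exist}.

\begin{proposition}\label{prop:sharp}
If a free theory of Example \ref{ex:YM} violates \eqref{eq:H}, there is an interaction which satisfies the local QME and has no invariant reference functional.
\end{proposition}
\begin{proof}
Choose $u\in\ker\Box_0$ outside $D^*\ker\Box_1$, and put $\Lc=\lambda\chi u\,(D^*a-b)$. By Lemma \ref{lem:K}(b), $\K(V)=s_0V$. So $\kappa=\lambda c\,\Box_0(\chi u)$, which vanishes on $\Oc$.

The interacting fields are $R(\ph)=\ph-\Delta_R\,\delta_LV/\delta\ph$, so $R(b)=b-\lambda u$ on $\Oc$. Lemma \ref{lem:sV}(b), at first order in a source for $\bar c$, gives $s_VR(\bar c)=R(b)$ there. An invariant $\omega$ would thus satisfy $\omega(b)=\lambda u$ on $\Oc$, and hence on $\M$. But the one-point function of $\omega$ lies in $\Sol$, so $\omega(b)=D^*\omega(a)$ with $\omega(a)\in\ker\Box_1$. This contradicts the choice of $u$.
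\end{proof}

The same computation, with any non-zero $u$, shows that $\omega_0$ itself need not be invariant even when \eqref{eq:H} holds.

\subsection{Compact Cauchy surfaces}
Yang-Mills theory around the zero connection violates \eqref{eq:H} when $\Cc$ is compact, because constant gauge parameters solve $D\xi=0$. We now show that the obstructions nevertheless vanish for a semisimple group.

\begin{theorem}\label{thm:compact}
Let $\Cc$ be compact, and consider Yang-Mills theory around the zero connection, with a compact semisimple group $\mathsf G$. Suppose that $T$ and $\Lc$ are invariant under constant $\mathsf G$-rotations, and that $\Lc=\lambda\chi\Lc_1+O(\lambda^2)$, where $\Lc_1$ is the classical cubic vertex of the gauge-fixed BV action. Assume the local QME. Then, for a suitable $\gamma_0$-invariant $\Delta_+$, there exists an admissible, invariant reference functional.
\end{theorem}
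\begin{proof}
\emph{Step 1: the two-point function.} Let $\Omega$ be the graded symplectic form on $\Sol$ and $\g$ the complexified Lie algebra. We split $\Sol=L_+\oplus L_-$ into isotropic, $\mathsf G$-invariant subcomplexes. Interpolate between the given metric and an ultrastatic one \cite{FNW}. Cauchy evolution preserves the complex \eqref{eq:complex}, the form $\Omega$, the constant ghosts and the microlocal spectrum condition. So it suffices to treat the ultrastatic case.

There we split the non-zero modes of the spatial Hodge Laplacian into positive and negative frequencies. On these modes $\partial_t$ is invertible. The map $a\mapsto\partial_t^{-1}a_t$ is a continuous left inverse of $D=d$, and $u\mapsto\pm(\partial_t^{-1}u)\,dt$ is a continuous right inverse of $D^*$. Each frequency part is thus the topological direct sum of a contractible complex and a space in degree zero.

The zero modes are
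\[
c=c_0+c_1t\ ,\qquad a=(a_0+a_1t)\,dt+h_0+h_1t\ ,\qquad\bar c=\bar c_0+\bar c_1t\ ,
\]
where $h_0,h_1$ are harmonic spatial one-forms and the other coefficients are constant. The differential sends $c_1$ to $a_0$ and $a_1$ to $\bar c_0$. The form $\Omega$ pairs $c_0$ with $\bar c_1$, $c_1$ with $\bar c_0$, $a_0$ with $a_1$, and $h_0$ with $h_1$. We assign the modes $a_1,h_1,\bar c_0,\bar c_1$ to $L_+$, and the modes $c_0,c_1,a_0,h_0$ to $L_-$.

Let $\Pi$ be the projection onto $L_+$ along $L_-$, and put $\Delta_+=i\Pi\Delta$. Then $\Delta_+^T=-i(1-\Pi)\Delta$, and $\Delta_+$ is invariant under $\gamma_0$ and $\mathsf G$. It differs from the positive frequency kernel of the non-zero modes by a smooth kernel, so it is a two-point function.

\emph{Step 2: two modules.} Let $\mathscr I_+$ be the left ideal of those $X\in\A$ for which $\omega_0(\cdot\star X)=0$. Since $\omega_0(e^{iJ/\hbar}\star X)=X(i\Delta_+^Tj)$, these are the functionals which vanish on $L_-\times\{0\}$. The map $X\mapsto\omega_0(\cdot\star X)$ identifies the complex $\Hs_+=\A/\mathscr I_+$ with $\Sym L_+$, up to signs and powers of $\hbar$. Since $\Cc$ is compact, every class has a representative whose kernels are test sections. In the same way, the right ideal $\mathscr I_-$ defined by $\omega_0(X\star\cdot)=0$ gives $\Hs_-=\A/\mathscr I_-\cong\Sym L_-$.

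By Step 1, $\Hs_-$ has no cohomology in positive degree, whereas
\begin{equation}\label{eq:HH}
H^\bullet(\Hs_+)=\Lambda^\bullet\g^*\otimes H^0(\Hs_+)\ .
\end{equation}
The factor $\Lambda^\bullet\g^*$ consists of the polynomials in the constant ghost $c_0$. For $\xi\in\g$, let $\iota_\xi$ be the derivative along the constant ghost $\xi$. It is an odd derivation of $\star$ which anticommutes with $s_0$ and preserves $\mathscr I_+$. On \eqref{eq:HH} it acts by contraction. Let $\rho_\xi$ be the infinitesimal rotation by $\xi$.

By Lemma \ref{lem:sV}(a), the operators
\[
\mathsf D_+X=s_0X+\ih B\star X\ ,\qquad\mathsf D_-X=s_0X-(-1)^{|X|}\ih X\star B
\]
square to zero, and they act on $\Hs_+$ and $\Hs_-$ respectively. Write $B=\lambda B_1+O(\lambda^2)$ and $\mathsf D_1=\ih B_1\star$. Then $\mathsf D_1$ anticommutes with $s_0$, so it acts on $H^\bullet(\Hs_+)$.

\emph{Step 3: a Cartan relation.} We claim that
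\begin{equation}\label{eq:cartan}
\iota_\xi\mathsf D_1+\mathsf D_1\iota_\xi=\nu\rho_\xi\qquad\text{on }H^\bullet(\Hs_+)\ ,
\end{equation}
with a non-zero constant $\nu$.

Take $f=f(t)$ with $f=1$ near $\N$ and $\supp df$ disjoint from $\N$, and let $V_1=\int f\chi\Lc_1$. The difference $T_1V_1-V_1$ is linear and $\mathsf G$-invariant, so it vanishes by semisimplicity. The first order of \eqref{eq:MWI} then shows that $B_1$ is the part of $s_0V_1$ which is supported in $\N$.

Let $n_\xi=\sum[\xi,\ph]\ph^\ddagger$, summed over all fields. Before gauge fixing, the ghost enters $\Lc_1$ through $[a,c]a^\ddagger-\frac12[c,c]c^\ddagger$. So $-\iota_\xi\Lc_1$ is the part of $n_\xi$ which involves $a$ and $c$. The rest of $n_\xi$ is $s_0([\xi,\bar c]b^\ddagger)$. The gauge-fixing fermion is quadratic, $\mathsf G$-invariant and independent of $c$. Hence the gauge fixing commutes with $\iota_\xi$ and changes $n_\xi$ only by a divergence. After gauge fixing we therefore have
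\[
\iota_\xi\Lc_1=-n_\xi+s_0y_\xi+\text{divergence}\ ,
\]
with $y_\xi$ local and quadratic. Integrate against $f\chi$, apply $s_0$, and keep the part supported in $\N$. This gives
\[
\iota_\xi B_1=\mathsf Q_\xi+s_0Y_\xi\ .
\]
Here $Y_\xi$ is a quadratic functional supported in $\N$, coming from the divergence, and $\mathsf Q_\xi$ is the part of $s_0\int f\chi\,n_\xi$ supported in $\N$.

On $\Sol\times\{0\}$, the functional $\mathsf Q_\xi$ is the Noether charge $\pm\frac12\Omega(\ph,[\xi,\ph])$ of the rotation. It vanishes on both $L_+$ and $L_-$, since they are isotropic and $\mathsf G$-invariant. In particular $\mathsf Q_\xi\in\mathscr I_+$, so $\mathsf Q_\xi\star X=[\mathsf Q_\xi,X]_\star$ in $\Hs_+$. The double contractions in this commutator evaluate $\mathsf Q_\xi$ on $L_+$ or on $L_-$, and so vanish. The single contraction is the Peierls bracket, which gives $\pm i\hbar\rho_\xi X$. Finally, left multiplication by $s_0Y_\xi$ is zero on cohomology. This proves \eqref{eq:cartan}.

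\emph{Step 4: vanishing of the obstructions.} Let $m\in H^1(\Hs_+)$ be $\mathsf G$-invariant, with $\mathsf D_1m=0$. We show that $m=0$, by the argument behind Whitehead's lemma. For $\zeta\in\g$, equation \eqref{eq:cartan} gives $\mathsf D_1\iota_\zeta m=0$. Also $\iota_\xi\iota_\zeta m=0$, because $H^{-1}(\Hs_+)=0$. Applying \eqref{eq:cartan} to $\iota_\zeta m$, we obtain
\[
0=\rho_\xi\iota_\zeta m=\pm\iota_{[\xi,\zeta]}m\ .
\]
Since $[\g,\g]=\g$, all contractions of $m$ vanish, and $m=0$ by \eqref{eq:HH}.

\emph{Step 5: the induction.} We look for $U_+=e^{iu/\hbar}$ with $\mathsf D_+U_+\in\mathscr I_+$. Here the exponential is pointwise, and $u=O(\lambda)$ is regular, $\mathsf G$-invariant and of ghost number zero, with test sections as kernels. We have
\[
\mathsf D_+U_+=\ih U_+\,m(u)\ ,\qquad m(u)=s_0u+e^{-iu/\hbar}\big(B\star e^{iu/\hbar}\big)\ ,
\]
and $m(u)$ is regular. Suppose that $m(u)=\lambda^Nm_N+O(\lambda^{N+1})$ in $\Hs_+$. At order $\lambda^N$, the identity $\mathsf D_+^2U_+=0$ says that $m_N$ is closed. At order $\lambda^{N+1}$ it says that $\mathsf D_1m_N$ is exact. Since $m_N$ is $\mathsf G$-invariant, Step 4 gives $m_N=-s_0u_N$ in $\Hs_+$. We can take $u_N$ regular, by working coefficientwise in $\hbar$, and invariant, by averaging over $\mathsf G$. Replacing $u$ by $u+\lambda^Nu_N$ removes the term of order $N$.

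The same induction gives $U_-$ with $\mathsf D_-U_-\in\mathscr I_-$. In this case there is no obstruction, as $H^1(\Hs_-)=0$. We set
\[
\omega(X)=\frac{\omega_0(U_-\star X\star U_+)}{\omega_0(U_-\star U_+)}\ .
\]
This is a reference functional by Lemma \ref{lem:had}, and it is admissible by the linked cluster argument. Finally,
\begin{multline*}
U_-\star s_VX\star U_+=s_0(U_-\star X\star U_+)\\
-(\mathsf D_-U_-)\star X\star U_+-(-1)^{|X|}U_-\star X\star(\mathsf D_+U_+)\ ,
\end{multline*}
and $\omega_0$ annihilates each term on the right. So $\omega$ is invariant.
\end{proof}

\begin{corollary}\label{cor:YM}
There is an admissible reference functional, independent of $k$, in which \eqref{eq:goal} holds to all orders, in each of the following cases.
\begin{enumerate}
\item[(a)] Four-dimensional pure Yang-Mills theory with a compact semisimple group, expanded around the zero connection and renormalised as in \cite{Hol}, on any connected globally hyperbolic spacetime.
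\item[(b)] Yang-Mills theory or gravity satisfying the local QME, in any dimension and around any background solution, provided that $\Cc$ is non-compact or $\ker D=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (b), combine Proposition \ref{prop:H} with Theorems \ref{thm:exist} and \ref{thm:main}. In (a), the prescription of \cite{Hol} is $\mathsf G$-invariant and satisfies the local QME. If $\Cc$ is non-compact we apply (b). If it is compact we apply Theorems \ref{thm:compact} and \ref{thm:main}.
\end{proof}

\section{Compatibility with the RG flow}\label{sec:flow}

The scale enters $Z_k$ only through $q=q_k$. Define a renormalised Wick square by
\[
[\ph^2](x)=-2\frac{\delta F_k}{\delta q(x)}=\ph^2(x)-2\hbar\,\tau_\sigma\frac{\delta C}{\delta q(x)}\ .
\]
It differs from $\ph^2$ by a local field of order $\hbar$, which may depend on the external fields.

\begin{proposition}
For a reference functional which does not depend on $k$,
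\begin{equation}\label{eq:flow}
\partial_k\Gamma_k=\frac{i\hbar}2\int_x\partial_kq_k(x)\,G_k(x,x)\ ,\qquad G_k(x,x)=\ih\Big(\big\langle[\ph^2](x)\big\rangle-\phi^2(x)\Big)\ .
\end{equation}
If the local QME holds and the functional is invariant, this solution of the flow equation satisfies \eqref{eq:goal} at every scale.
\end{proposition}
\begin{proof}
We have $\partial_kW_k=\langle\partial_kF_k\rangle=-\frac12\int\partial_kq_k\langle[\ph^2]\rangle$. By \eqref{eq:leg} this equals $\partial_k\tilde\Gamma_k$, and subtracting $\partial_kQ_k(\phi)$ gives \eqref{eq:flow}. The last statement holds because Theorem \ref{thm:main} is an identity in $q$.
\end{proof}

In \cite{DDPR,DR} the coincidence limit of the interacting propagator is defined through the mean value of the Wick square. So \eqref{eq:flow} is the Wetterich equation of those papers, with a finite renormalization of that Wick square.

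\section{Conclusions and Outlook}

We have shown that the effective master equation holds with no anomaly and no boundary term. Under \eqref{eq:H}, a counterterm and a reference functional which achieve this exist if and only if the local QME holds. For semisimple Yang-Mills theory around the zero connection, \eqref{eq:H} is not needed. In the cases of Corollary \ref{cor:YM}, the Zinn-Justin equation is thus an identity between infrared-finite quantities, and no adiabatic limit of states is required.

Two questions remain open. The first is whether the invariant functional can be chosen positive on the BRST cohomology. For gravity with non-compact Cauchy surfaces, the existence of positive Hadamard states is a problem already in the free theory \cite{Sch}. The second concerns backgrounds with a compact Cauchy surface and a non-trivial stabiliser, beyond the case of Theorem \ref{thm:compact}. Gravity on global de Sitter space is the main example. Proposition \ref{prop:sharp} shows that the answer there depends on the interaction.

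\end{document}
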